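\documentclass{amsart}
\usepackage{amscd,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sho}{ho}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Arr}{Arr}
\newcommand{\boxprod}{\mathbin\square}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\ev}{\textup{Ev}}

\begin{document}
\title{A short proof of the Quillen equivalence for Smith ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hovey proved that, in a stable symmetric monoidal model category with
cofibrant unit, the cokernel is a Quillen equivalence from Smith ideals
to monoid homomorphisms, and likewise for their modules.  We give a proof
that uses neither exact triangles nor cell complexes.  Stability enters
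only through the invertibility of suspension, and a cofibrant Smith ideal
is shown to be a cofibrant arrow by letting it act on its own cofibrant
replacement.  The proof applies whenever the model structures being
compared exist, whether or not they are cofibrantly generated.
\end{abstract}

\maketitle

\section*{Introduction}

In algebra, an ideal and its quotient map determine each other.  In 2006
Jeff Smith proposed a notion of ideal in a ring spectrum for which this
should remain true; see~\cite{bruner-isaksen}.  Hovey~\cite{hovey-smith}
made the proposal into a theorem.  He defined a Smith ideal in a symmetric
monoidal model category $\cat{C}$ to be a monoid for the pushout product
on the arrow category $\Arr\cat{C}$.  When $\cat{C}$ is stable and
cofibrantly generated, with cofibrant unit, he showed that the cokernel is
a Quillen equivalence from Smith ideals to monoid homomorphisms, and also
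from modules over a cofibrant Smith ideal to modules over its
cokernel~\cite[Corollary~4.4]{hovey-smith}.  White and
Yau~\cite[Theorem~4.4.1]{white-yau} carried his method over to algebras
over operads.  One can ask the same question in a stable
$\infty$-category, but returning from there to strict monoids requires a
rectification theorem; compare the last section of~\cite{white-yau}.

Two facts carry the weight of Hovey's theorem, and the purpose of this
paper is to give an elementary proof of each.

The first is that a cofibrant Smith ideal is cofibrant as an arrow.  Hovey
deduces this from a theorem of Schwede and Shipley~\cite{schwede-shipley},
who write a cofibrant monoid as a retract of a cell complex and filter each
cell attachment by means of punctured cubes.  It turns out that two lifts
are enough.  Given a cofibrant monoid $R$, choose a cofibrant replacement
$Q\to R$ of its underlying object.  Lift the action of $R$ on itself to
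$Q$, and lift the unit of $R$ to a point $x$ of $Q$.  Then $r\mapsto rx$ is
a section, so $R$ is a retract of $Q$.  The action is lifted through the
endomorphism monoid of a map, a device we borrow from Rezk~\cite{rezk} and
Berger and Moerdijk~\cite[Theorem~3.5(b)]{berger-moerdijk}, who use it to
transfer algebra structures.  We do not know of an earlier use of it to
prove that $R$ is cofibrant.

The second fact is that the cokernel is a Quillen equivalence on the arrow
category of any stable model category~\cite[Theorem~4.3]{hovey-smith}.
Both Hovey and White and Yau~\cite[Proposition~2.4.3]{white-yau} prove this
with the five lemma for exact triangles.  For that one needs the
triangulation of $\sho\cat{C}$, the agreement of fiber and cofiber
sequences, and the compatibility of the given maps with the connecting
maps.  We need only observe that the derived cokernel acts by
\[
(0\to A)\longmapsto (A\xrightarrow{=}A)\longmapsto (A\to 0)
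\longmapsto (0\to \Sigma A).
\]
Its cube is therefore an equivalence on arrows with one end zero, and
naturality extends this to all arrows, one end at a time.  The idea of
taking the cube comes from the Puppe sequence, and the closest earlier
argument is that of Groth, Ponto, and Shulman~\cite[Theorem~7.1]{gps}.  They
identify the cube with the suspension of the derivator of arrows, and use
that this derivator again has invertible suspension.  Working one end at a
time lets us skip both steps.

Section~\ref{sec-monoidal} contains the category theory, whose statements
are Hovey's.  The first fact is proved in Section~\ref{sec-cofibrant}, and
the second in Section~\ref{sec-stable}, where the theorem follows as
Corollary~\ref{cor-main}.  No result of~\cite{hovey-smith} is assumed.  The
proof does not use cofibrant generation, the monoid axiom, or the full
pushout product axiom for $\Arr\cat{C}$.  These are relevant only to the
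separate question of whether the model categories named in the theorem
exist.  On that question we have nothing new, but for completeness an
appendix derives the usual answer from the existence theorem of Schwede and
Shipley.

We take model categories to be as in~\cite{hovey-model}, so they are
bicomplete and have functorial factorizations.  The letter $\cat{C}$ always
stands for a pointed model category.  When $\cat{C}$ is a symmetric
monoidal model category, we write $\otimes$ for its product, $S$ for its
unit, and $\Hom$ for its internal hom.

\section{The cokernel as a monoidal functor}\label{sec-monoidal}

This section sets up the adjunctions that we will show are Quillen
equivalences.  The model structure plays no role yet.

We write objects of $\Arr\cat{C}$ as $f\colon X_0\to X_1$,
$g\colon Y_0\to Y_1$, and $h\colon Z_0\to Z_1$.  The domain and codomain
functors are $\ev_0$ and $\ev_1$, and a map $\alpha$ of arrows has
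components $\alpha_i=\ev_i\alpha$.  Put
\[
\coker f=(X_1\to X_1/X_0),\qquad \ker g=(0\times_{Y_1}Y_0\to Y_0).
\]
A map $\coker f\to g$ and a map $f\to\ker g$ each amount to a map
$u\colon X_1\to Y_0$ with $guf=0$.  So $\coker$ is left adjoint to $\ker$.

Now let $\cat{C}$ be closed symmetric monoidal.  Then so is $\Arr\cat{C}$
under the componentwise \textbf{tensor product} $f\otimes g$.  The unit is
$1_S$, and the monoids are the monoid homomorphisms of $\cat{C}$.  There is
also the \textbf{pushout product}
\[
f\boxprod g\colon (X_0\otimes Y_1)\amalg_{X_0\otimes Y_0}(X_1\otimes Y_0)
\to X_1\otimes Y_1 .
\]
This is Day convolution for the poset $\{0<1\}$ under minimum, so it too is
closed symmetric monoidal~\cite{day}.  Its unit is $0\to S$, and Day's
formula $\ev_k[f,g]=\int_i\Hom(X_i,Y_{\min(i,k)})$ for its internal hom
reads
\begin{equation}\label{eq-hom}
[f,g]\colon \Hom(X_1,Y_0)\to
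\Hom(X_0,Y_0)\times_{\Hom(X_0,Y_1)}\Hom(X_1,Y_1).
\end{equation}
A \textbf{Smith ideal} is a monoid for $\boxprod$.  Modules over a Smith
ideal are formed using $\boxprod$, and modules over a monoid homomorphism
using $\otimes$.  Our results hold for right and left modules alike.

\begin{lemma}\label{lem-monoidal}
The cokernel is strong monoidal from $\boxprod$ to $\otimes$.  The
adjunction $(\coker,\ker)$ therefore lifts to an adjunction between Smith
ideals and monoid homomorphisms and, for each Smith ideal $j$, to one
between $j$-modules and $(\coker j)$-modules.
\end{lemma}

Here ``lifts'' means that the functors, the unit, and the counit are
unchanged on underlying arrows.

\begin{proof}
Both $\coker(f\boxprod g)$ and $\coker f\otimes\coker g$ are the universal
map out of $X_1\otimes Y_1$ that vanishes on $X_0\otimes Y_1$ and on
$X_1\otimes Y_0$.  For the first this is the definition, and for the second
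it holds because $\otimes$ preserves cokernels and epimorphisms in each
variable.  So there is an isomorphism between them whose $0$-component is
the identity.  Also $\coker(0\to S)=1_S$.  The objects in the naturality
and coherence diagrams are epimorphisms of $\cat{C}$, and a map out of an
epimorphism is determined by its $0$-component.  Hence these diagrams
commute.

The right adjoint of a strong monoidal functor is lax monoidal, in such a
way that the unit and counit are monoidal transformations~\cite{kelly}.
This gives the lifts; the kernel of a $(\coker j)$-module becomes a
$j$-module by restriction along the unit $j\to\ker\coker j$.
\end{proof}

\section{Cofibrant monoids and modules in the arrow
category}\label{sec-cofibrant}

In this section we show that cofibrant Smith ideals, and cofibrant modules
over them, are cofibrant as arrows.

Because $\{0<1\}$ is both a direct and an inverse category, $\Arr\cat{C}$
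has two model structures with componentwise weak
equivalences~\cite[Theorem~5.1.3]{hovey-model}.  In the \textbf{projective}
one the fibrations are componentwise, and the cofibrant objects are the
cofibrations between cofibrant objects.  We call these the
\textbf{cofibrant arrows}.  In the \textbf{injective} one the cofibrations
are componentwise, and $\alpha\colon g\to h$ is a (trivial) fibration
exactly when $\alpha_1$ and the corner map $Y_0\to Y_1\times_{Z_1}Z_0$ are
(trivial) fibrations.

A model structure on a category of monoids or modules is \textbf{induced}
if its weak equivalences and fibrations are those of the underlying
category.  We call a monoid or module \textbf{cofibrant} if homomorphisms
out of it lift through every homomorphism that is an underlying trivial
fibration.  When the induced model structure exists, these are its
cofibrant objects.

\begin{proposition}\label{prop-retract}
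Suppose $\cat{V}$ is a closed symmetric monoidal category, with internal
hom $[-,-]$, equipped with a model structure.  Assume that the unit
$\mathbf{1}$ is cofibrant and that $[X,-]$ preserves trivial fibrations for
every cofibrant $X$.  Let $R$ be a monoid in $\cat{V}$.
\begin{enumerate}
\item If $R$ is a cofibrant monoid, then $R$ is cofibrant in $\cat{V}$.
\item If $R$ is cofibrant in $\cat{V}$, then so is every cofibrant
$R$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a trivial fibration $q\colon Q\to R$ in $\cat{V}$ with $Q$
cofibrant, and form the pullback
\[
\begin{CD}
\End(q) @>>> [Q,Q] \\
@V\pi VV @VVq_{*}V \\
[R,R] @>>q^{*}> [Q,R].
\end{CD}
\]
Thus $\End(q)$ is the submonoid of $[Q,Q]\times[R,R]$ consisting of the
pairs $(a,b)$ with $qa=bq$.  It acts on $Q$ and on $R$, and $q$ is
equivariant.  The homomorphism $\pi$ is a base change of $q_*$, hence a
trivial fibration.  So the left multiplication homomorphism $R\to[R,R]$
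lifts to a homomorphism $R\to\End(q)$.  This makes $Q$ a left $R$-module
and $q$ a module map.

Since $\mathbf{1}$ is cofibrant, the unit $e\colon\mathbf{1}\to R$ lifts to
$x\colon\mathbf{1}\to Q$.  Since $R$ is the free left module on
$\mathbf{1}$, there is a module map $s\colon R\to Q$ with $se=x$.  Now $qs$
is a module map with $qse=e$, so $qs=1_R$.  Therefore $R$ is a retract of
$Q$, proving part~(1).

Part~(2) is standard; see~\cite[Section~1]{lewis-mandell}.  The forgetful
functor on $R$-modules has the right adjoint $[R,-]$, which preserves
trivial fibrations.  By adjointness, the forgetful functor preserves
cofibrant objects.
\end{proof}

\begin{corollary}\label{cor-cofibrant}
Suppose $\cat{C}$ is a symmetric monoidal model category with $S$
cofibrant.  If $j$ is a cofibrant Smith ideal, with respect to the
projective model structure, then $j$ and all cofibrant $j$-modules are
cofibrant arrows.
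\end{corollary}

\begin{proof}
We apply Proposition~\ref{prop-retract} to $\boxprod$ and the projective
model structure.  The unit $0\to S$ is a cofibrant arrow.  Let $f$ be a
cofibrant arrow and $\alpha\colon g\to h$ a componentwise trivial
fibration.  By the adjoint form of the pushout product axiom in
$\cat{C}$~\cite[Lemma~4.2.2]{hovey-model}, the maps $\Hom(X_1,\alpha_0)$,
$\Hom(X_0,\alpha_0)$, and
\[
c\colon\Hom(X_1,Y_1)\to\Hom(X_0,Y_1)\times_{\Hom(X_0,Z_1)}\Hom(X_1,Z_1)
\]
are trivial fibrations.  By~\eqref{eq-hom}, the $0$-component of
$[f,\alpha]$ is $\Hom(X_1,\alpha_0)$, and its $1$-component is the
composite
\[
\ev_1[f,g]\to\Hom(X_0,Y_0)\times_{\Hom(X_0,Z_1)}\Hom(X_1,Z_1)\to\ev_1[f,h]
\]
of a base change of $c$ and a base change of $\Hom(X_0,\alpha_0)$.  So
$[f,\alpha]$ is a componentwise trivial fibration.
\end{proof}

\section{The cube of the cokernel functor}\label{sec-stable}

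In this section we prove the equivalence, first for arrows and then for
monoids and modules.  No monoidal structure is needed until
Corollary~\ref{cor-main}.

The kernel is a right Quillen functor from the injective to the projective
model structure.  Indeed, for $\alpha\colon g\to h$, the $0$-component of
$\ker\alpha$ is a base change of the corner map
$Y_0\to Y_1\times_{Z_1}Z_0$, and its $1$-component $\alpha_0$ is the corner
map followed by a base change of $\alpha_1$.  The two model structures have
the same homotopy category $\cat{D}$, so the derived cokernel $F$ and the
derived kernel $G$ are adjoint endofunctors of $\cat{D}$.

The functor $E_0A=(A\to0)$ is right adjoint to $\ev_0$, and $E_1A=(0\to A)$
is left adjoint to $\ev_1$.  All four functors preserve weak equivalences,
so these adjunctions pass to homotopy categories.  The counit of the first
and the unit of the second are identities, so each
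$E_i\colon\sho\cat{C}\to\cat{D}$ is fully faithful.  Furthermore, a map in
$\cat{D}$ is invertible if both $\ev_0$ and $\ev_1$ invert it.  This is
because it is isomorphic to the image of a map in $\Arr\cat{C}$, whose
components must then be weak
equivalences~\cite[Theorem~1.2.10]{hovey-model}.

For cofibrant $A$, the suspension $\Sigma A$ is the functorial cylinder on
$A$ with both ends collapsed to $0$.  Collapsing just one end gives a
natural cofibration $A\to CA$, where $CA$ is weakly equivalent to $0$ and
$CA/A=\Sigma A$.  The loop functor $\Omega$ is defined dually, and is right
adjoint to $\Sigma$ on $\sho\cat{C}$~\cite[Section~6.1]{hovey-model}.  By
definition, $\cat{C}$ is \textbf{stable} if $\Sigma$ is an equivalence of
$\sho\cat{C}$~\cite[Definition~7.1.1]{hovey-model}.

\begin{lemma}\label{lem-cube}
Suppose $\cat{C}$ is a pointed model category.  For $i=0,1$ there are
natural isomorphisms
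\begin{enumerate}
\item $F^3E_i\cong E_i\Sigma$ and $G^3E_i\cong E_i\Omega$\textup{;}
\item $\ev_iF^3\cong\Sigma\,\ev_i$ and $\ev_iG^3\cong\Omega\,\ev_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality we need only treat $F$.  It suffices to construct the
isomorphisms naturally on cofibrant objects and cofibrant arrows, and on
cofibrant arrows $F$ is just $\coker$.

For part~(1), let $A$ be cofibrant.  Then $E_1A$ and $1_A$ are cofibrant
arrows, and $A\to CA$ is a cofibrant replacement of $E_0A$.  Hence
\[
FE_1A\cong 1_A,\qquad F(1_A)\cong E_0A,\qquad
FE_0A\cong(CA\to\Sigma A)\cong E_1\Sigma A,
\]
and part~(1) follows by going once around this cycle.

For part~(2), let $f\colon A\to B$ be a cofibrant arrow, and put
$M=B\amalg_A CA$.  Then $CA\to M$ and $B\to M$ are cofibrant arrows, with
quotients $B/A$ and $\Sigma A$.  By Ken Brown's
lemma~\cite[Lemma~1.1.12]{hovey-model}, $\coker$ preserves the weak
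equivalence $(0\to M)\to(CA\to M)$.  That is, $M\to B/A$ is a weak
equivalence.  So, naturally in $f$,
\[
Ff\cong(B\to M)\qquad\text{and}\qquad F^2f\cong(M\to\Sigma A).
\]
In particular $\ev_0F\cong\ev_1$ and $\ev_1F^2\cong\Sigma\,\ev_0$, whence
\[
\ev_0F^3\cong\ev_1F^2\cong\Sigma\,\ev_0
\qquad\text{and}\qquad
\ev_1F^3\cong\Sigma\,\ev_0F\cong\Sigma\,\ev_1. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm-arrows}
For every stable model category $\cat{C}$, the adjunction $(\coker,\ker)$
is a Quillen equivalence between the projective and injective model
structures on $\Arr\cat{C}$.
\end{theorem}

\begin{proof}
Let $\theta$ be either the unit or the counit of the adjunction
$(F^3,G^3)$.  By Lemma~\ref{lem-cube}(1), this adjunction restricts to the
essential image of the fully faithful functor $E_i$.  There its left
adjoint is identified with $\Sigma$, which is an equivalence.  So $\theta$
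is invertible at every object $E_iA$.

An arbitrary arrow $f\colon X_0\to X_1$ comes with maps
\[
\gamma_0\colon f\to E_0X_0\qquad\text{and}\qquad
\gamma_1\colon E_1X_1\to f
\]
such that $\ev_i$ inverts $\gamma_i$.  By Lemma~\ref{lem-cube}(2), $\ev_i$
also inverts $G^3F^3\gamma_i$ and $F^3G^3\gamma_i$.  Apply $\ev_i$ to the
naturality square of $\theta$ for $\gamma_i$.  Three of the sides are
invertible, and so the fourth, $\ev_i\theta_f$, is as well.  As this holds
for $i=0$ and $i=1$, the map $\theta_f$ is invertible.

Thus $F^3=F\circ F^2=F^2\circ F$ is an equivalence.  It follows that $F$
has a right and a left inverse up to isomorphism, so $F$ is an equivalence.
This says that $\coker$ is a Quillen
equivalence~\cite[Proposition~1.3.13]{hovey-model}.
\end{proof}

We can now prove Hovey's theorem.  As in~\cite{hovey-smith}, the model
structures on Smith ideals and their modules are the ones induced from the
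projective structure, and those on monoid homomorphisms and their modules
are the ones induced from the injective structure.  We assume nothing about
them beyond their existence.

\begin{corollary}\label{cor-main}
Suppose $\cat{C}$ is a stable symmetric monoidal model category with
cofibrant unit.  Then $(\coker,\ker)$ is a Quillen equivalence
\begin{enumerate}
\item between the model categories of Smith ideals and of monoid
homomorphisms\textup{;}
\item between the model categories of $j$-modules and of
$(\coker j)$-modules, for every cofibrant Smith ideal $j$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases the adjunction lifts the one on $\Arr\cat{C}$, by
Lemma~\ref{lem-monoidal}, and fibrations and weak equivalences are detected
in $\Arr\cat{C}$.  So it is a Quillen adjunction.  Let $f$ be cofibrant in
its source and $g$ fibrant in its target.  Then $f$ is a cofibrant arrow by
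Corollary~\ref{cor-cofibrant}, and $g$ is injectively fibrant by
definition.  By Theorem~\ref{thm-arrows}, a map $\coker f\to g$ is a weak
equivalence exactly when its adjoint $f\to\ker g$ is.  This is the
definition of a Quillen equivalence.
\end{proof}

\appendix
\section{Existence of the induced model structures}\label{sec-existence}

Nothing above depends on this appendix.  It condenses the verification
in~\cite[Sections~2 and~3]{hovey-smith} that the model categories of
Corollary~\ref{cor-main} exist under the usual hypotheses.

The \textbf{monoid axiom} requires every transfinite composite of pushouts
of maps $i\otimes X$, with $i$ a trivial cofibration and $X$ any object, to
be a weak equivalence.  Schwede and Shipley consider a cofibrantly
generated model category, with all objects small, having a closed symmetric
monoidal structure that satisfies the pushout product and monoid axioms.
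They show that its monoids, and the modules over any monoid, carry induced
model structures~\cite[Theorem~3.1]{schwede-shipley}.  They also show that
both axioms may be checked on generating (trivial)
cofibrations~\cite[Lemma~2.3]{schwede-shipley}.

\begin{proposition}\label{prop-existence}
If $\cat{C}$ satisfies these hypotheses, then so does $\Arr\cat{C}$, both
with $\boxprod$ and the projective model structure and with $\otimes$ and
the injective model structure.  Hence all the model structures in
Corollary~\ref{cor-main} exist.
\end{proposition}

\begin{proof}
Every arrow is small, since the hom-sets of $\Arr\cat{C}$ are pullbacks of
hom-sets of $\cat{C}$.  Let $i\colon A\to B$ range over the generating
(trivial) cofibrations of $\cat{C}$.

For the projective structure, tensor objects of $\cat{C}$ with arrows
componentwise, and let $U=\{1_S,\ 0\to S\}$.  The functors $-\otimes u$ for
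$u\in U$ are the left adjoints of $\ev_0$ and $\ev_1$.  So they preserve
(trivial) cofibrations, and the maps $i\otimes u$ are generating (trivial)
cofibrations.  The pushout product of $i\otimes u$ and $i'\otimes u'$ with
respect to $\boxprod$ is $(i\boxprod i')\otimes(u\boxprod u')$, and $U$ is
closed under $\boxprod$ up to isomorphism.  This gives the pushout product
axiom.  Both components of
$(i\otimes u)\boxprod f\cong i\otimes(u\boxprod f)$ have the form
$i\otimes X$, and colimits are componentwise.  This gives the monoid axiom.

For the injective structure, both axioms hold componentwise.  A map
$\alpha$ has the right lifting property with respect to $E_1i$ exactly when
$\alpha_1$ has it with respect to $i$.  It has the right lifting property
with respect to $(i,1_B)\colon i\to 1_B$ exactly when its corner map has it
with respect to $i$.  So these two families are generating (trivial)
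cofibrations.
\end{proof}

\begin{thebibliography}{99}

\bibitem{berger-moerdijk}
C.~Berger and I.~Moerdijk, \emph{Axiomatic homotopy theory for operads},
Comment. Math. Helv. \textbf{78} (2003), 805--831.

\bibitem{bruner-isaksen}
R.~R. Bruner and D.~C. Isaksen, \emph{Jeff Smith's theory of ideals},
arXiv:2208.07941.

\bibitem{day}
B.~Day, \emph{On closed categories of functors}, Reports of the Midwest
Category Seminar IV, Lecture Notes in Math., vol.~137, Springer, 1970,
pp.~1--38.

\bibitem{gps}
M.~Groth, K.~Ponto, and M.~Shulman, \emph{Mayer--Vietoris sequences in
stable derivators}, Homology Homotopy Appl. \textbf{16} (2014), 265--294.

\bibitem{hovey-model}
M.~Hovey, \emph{Model categories}, Mathematical Surveys and Monographs,
vol.~63, American Mathematical Society, 1999.

\bibitem{hovey-smith}
M.~Hovey, \emph{Smith ideals of structured ring spectra}, arXiv:1401.2850.

\bibitem{kelly}
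G.~M. Kelly, \emph{Doctrinal adjunction}, Category Seminar (Sydney,
1972/1973), Lecture Notes in Math., vol.~420, Springer, 1974, pp.~257--280.

\bibitem{lewis-mandell}
L.~G. Lewis, Jr. and M.~A. Mandell, \emph{Modules in monoidal model
categories}, J. Pure Appl. Algebra \textbf{210} (2007), 395--421.

\bibitem{rezk}
C.~Rezk, \emph{Spaces of algebra structures and cohomology of operads},
Ph.D. thesis, Massachusetts Institute of Technology, 1996.

\bibitem{schwede-shipley}
S.~Schwede and B.~E. Shipley, \emph{Algebras and modules in monoidal model
categories}, Proc. London Math. Soc. (3) \textbf{80} (2000), 491--511.
Cited with the numbering of arXiv:math/9801082.

\bibitem{white-yau}
D.~White and D.~Yau, \emph{Smith ideals of operadic algebras in monoidal
model categories}, Algebr. Geom. Topol. \textbf{24} (2024), 341--392.
Cited with the numbering of arXiv:1703.05377.

\end{thebibliography}

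\end{document}
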